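\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{Riemann-Hilbert Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ml}{M^{(\mathrm{loc})}}
\newcommand{\Me}{M^{(\mathrm{err})}}
\newcommand{\Ve}{V^{(\mathrm{err})}}
\newcommand{\Mp}{M^{(\mathrm{PC})}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cn}{cn}
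\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[A short proof for the defocusing NLS Riemann problem]{A short proof of the long-time asymptotics for the Riemann problem of the defocusing nonlinear Schr\"odinger hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A jump between two plane waves of the defocusing nonlinear Schr\"odinger equation resolves into one of six wave patterns, each with five regions. Wang and Yan found the leading term and an error bound in all thirty regions, using a separate steepest descent analysis for each type of region. We prove their theorems, with the same phases and error bounds, by a single analysis. One real point splits the spectrum into a part taken from the left state and a part taken from the right state. The contour is always the straight cross through this point, and the sign conditions on it follow from a count of angles. The size of the error is decided by the number of background intervals that contain the point.
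\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Light in a normally dispersive fibre and a repulsive Bose-Einstein condensate are both governed by the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
\ii q_t+\tfrac12q_{xx}-|q|^2q=0,\qquad x\in\mathbb R,\ t>0,
\end{equation}
which is integrable \cite{ZS}. Its plane waves are $q_j^{\rm p}=A_je^{-2\ii\mu_jx-\ii(A_j^2+2\mu_j^2)t}$, with $A_j>0$ and $\mu_j\in\mathbb R$. The Riemann problem joins two of them:
\begin{equation}\label{data}
q(x,0)=A_le^{-2\ii\mu_lx}\quad(x<0),\qquad q(x,0)=A_re^{-2\ii\mu_rx}\quad(x>0).
\end{equation}
In Madelung's fluid variables, the density and the velocity jump from $(A_l^2,-2\mu_l)$ to $(A_r^2,-2\mu_r)$.

Gurevich and Pitaevskii \cite{GP} used Whitham theory to describe such a jump for the KdV equation. For \eqref{NLS}, El, Geogjaev, Gurevich and Krylov \cite{El} found six wave patterns in the same way, and Bikbaev \cite{Bik} studied step-type boundary conditions by inverse scattering. Jenkins \cite{J} analysed one pattern in full by the Deift-Zhou method for Riemann-Hilbert problems (RHPs) \cite{DZ,DVZ}, and Wang and Yan \cite{WY} treated all six. Steps with a zero background on one side are studied by Fromm, Lenells and Quirchmayr \cite{FLQ} and, in the transition zones, by Fan, Wang and Zhang \cite{FWZ}.

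The proofs in \cite{J,WY} go region by region. Each of the nine types of region in \cite{WY} has its own $g$-function, sign chart, lenses and scalar conjugating function, and the jumps also depend on the pattern. This work proves Theorems 2.1--2.6 of \cite{WY} with one transformation. The method is still nonlinear steepest descent, and four devices shorten it.
\begin{enumerate}
\item The regions are parametrized by one spectral point $s$, and one formula gives all the $g$-functions.
\item The contour is always the straight cross through $s$. Lemma \ref{sign} replaces the sign charts.
\item The scalar function is a Cauchy integral over two arms of the cross. This removes the interval-by-interval factorizations and the study of that function at the four fixed branch points.
\item Both kinds of soft edge and the middle plane wave get their parametrix from one argument that matches columns (Lemma \ref{local}).
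\end{enumerate}

Several ingredients are borrowed. Spectra truncated at a moving point appear in Bikbaev's work and in Michor's description of the Toda lattice \cite{Mi}. The rule of taking the left state on one side of a spectral point and the right state on the other is familiar from generalized hydrodynamics \cite[Section 4.2]{Do}. The scattering data, the $g$-functions and the theta model are those of \cite{J,WY}; for the last see also \cite{DIZ}. We count zeros in the manner of Levermore \cite{Lev}, use an entire unknown as in Bilman and Miller \cite{BM}, and describe Stokes data by recessive solutions as in Sibuya \cite{Si}. The results quoted without proof are classical facts on Cauchy integrals and special functions, the Fredholm and dressing theorems stated in Appendix \ref{AppA}, and the standard tools stated in Appendix \ref{AppB}.

\subsection{The modulated waves and their Whitham velocities}

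A modulated wave is labelled by a union $J$ of $N\in\{0,1,2\}$ bands $[\lambda_{2k},\lambda_{2k-1}]$, where $\lambda_1>\dots>\lambda_{2N}$ are the Riemann invariants. Let $|J|$ be its length, and put
\[
\cR(z)=\prod_{k=1}^{2N}(z-\lambda_k)^{1/2},\qquad V=-\frac12\sum_{k=1}^{2N}\lambda_k ,
\]
with $\cR$ analytic off $J$ and $\cR\sim z^N$ at infinity. For $N=2$ let
\[
\kappa=\sqrt{(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)},\qquad m=\kappa^{-1}\sqrt{(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)},
\]
and let $K,K',E$ be the complete elliptic integrals of modulus $m$. For $N=0,1,2$ respectively, set
\[
P=1,\qquad P=z+V,\qquad P=\tfrac12\big[(z-\lambda_1)(z-\lambda_2)+(z-\lambda_3)(z-\lambda_4)-\kappa^2E/K\big].
\]
Let $p=z$ if $N=0$, and $p=\int_{\lambda_1}^zP/\cR$ otherwise. This function is single-valued off $J$: for $N=1$ it equals $\cR$, and for $N=2$ see Appendix \ref{AppC}. With $\xi=x/t$ and $\theta=z^2+\xi z$, the $g$-function is
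\begin{equation}\label{g}
g=z^{2-N}\cR+(\xi-V)p .
\end{equation}
At infinity $g=\theta+g_\infty+\cO(z^{-1})$ and $p=z+p_\infty+\cO(z^{-1})$, with real constants $g_\infty,p_\infty$. The real polynomial $\cR g'$ vanishes at $z$ when $\xi=v(z)$, where for $N=0,1,2$ respectively
\begin{equation}\label{v}
v=-2z,\qquad v=V-z-\frac{\cR^2}{P},\qquad v=V-\frac{(\cR^2)'}{2P}.
\end{equation}
The numbers $v_k=v(\lambda_k)$ are the Whitham velocities. For $N=2$, substitution gives
\begin{equation}\label{v23}
v_2=V+\frac{(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)K}{(\lambda_2-\lambda_3)K-(\lambda_1-\lambda_3)E},\qquad
v_3=V-\frac{(\lambda_2-\lambda_3)(\lambda_3-\lambda_4)K}{(\lambda_2-\lambda_3)K-(\lambda_2-\lambda_4)E}.
\end{equation}

\subsection{The classification by a splitting point}

For $j\in\{l,r\}$ put $\lambda_j^\pm=\mu_j\pm A_j$ and $\cI_j=(\lambda_j^-,\lambda_j^+)$. As in \cite{WY}, the four points $\lambda_j^\pm$ are assumed distinct. To any other real point $s$ attach the set
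\begin{equation}\label{J}
J=J(s)=\big(\overline{\cI_l}\cap(-\infty,s]\big)\cup\big(\overline{\cI_r}\cap[s,\infty)\big),
\end{equation}
and let $n\in\{0,1,2\}$ be the number of the intervals $\cI_l,\cI_r$ that contain $s$. Thus $s$ is outside $J$, an endpoint of $J$, or interior to $J$, according as $n=0,1,2$. Define
\[
\Xi(s)=v(s)\quad(n\le1),\qquad \Xi(s)=V-s\quad(n=2).
\]
The nine possible positions of $s$ are named as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
&$s>\lambda_r^+$&$s\in\cI_r$&$s<\lambda_r^-$\\\hline
$s>\lambda_l^+$&left plane wave ${\rm P}_l$&dispersive shock ${\rm S}_l$&unmodulated elliptic wave U\\
$s\in\cI_l$&rarefaction ${\rm R}_l$&middle plane wave ${\rm P}_m$&dispersive shock ${\rm S}_r$\\
$s<\lambda_l^-$&vacuum O&rarefaction ${\rm R}_r$&right plane wave ${\rm P}_r$
\end{tabular}
\end{center}
As $s$ decreases, it moves from ${\rm P}_l$ to ${\rm P}_r$ by steps to the right or downwards. The six such paths are the six cases of \cite{El,WY}:
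\begin{equation}\label{cases}
\begin{array}{lll}
\text{Case A:}&\lambda_r^+>\lambda_r^->\lambda_l^+>\lambda_l^-,&\quad{\rm P}_l,\ {\rm S}_l,\ {\rm U},\ {\rm S}_r,\ {\rm P}_r;\\
\text{Case B:}&\lambda_l^+>\lambda_l^->\lambda_r^+>\lambda_r^-,&\quad{\rm P}_l,\ {\rm R}_l,\ {\rm O},\ {\rm R}_r,\ {\rm P}_r;\\
\text{Case C:}&\lambda_r^+>\lambda_l^+>\lambda_r^->\lambda_l^-,&\quad{\rm P}_l,\ {\rm S}_l,\ {\rm P}_m,\ {\rm S}_r,\ {\rm P}_r;\\
\text{Case D:}&\lambda_l^+>\lambda_r^+>\lambda_l^->\lambda_r^-,&\quad{\rm P}_l,\ {\rm R}_l,\ {\rm P}_m,\ {\rm R}_r,\ {\rm P}_r;\\
\text{Case E:}&\lambda_r^+>\lambda_l^+>\lambda_l^->\lambda_r^-,&\quad{\rm P}_l,\ {\rm S}_l,\ {\rm P}_m,\ {\rm R}_r,\ {\rm P}_r;\\
\text{Case F:}&\lambda_l^+>\lambda_r^+>\lambda_r^->\lambda_l^-,&\quad{\rm P}_l,\ {\rm R}_l,\ {\rm P}_m,\ {\rm S}_r,\ {\rm P}_r.
\end{array}
\end{equation}

\subsection{Notation}

Segments and rays are oriented from left to right, and $f_+,f_-$ are the boundary values from above and below. The Pauli matrices are $\sigma_1,\sigma_3$, and $[u,u']$ is the matrix with columns $u,u'$. Put
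\[
\Lambda=\mat0{-1}10,\qquad \cE(\beta)=\frac12\mat{\beta+\beta^{-1}}{\ii(\beta-\beta^{-1})}{-\ii(\beta-\beta^{-1})}{\beta+\beta^{-1}},\qquad \beta(z;\lambda,\lambda')=\Big(\frac{z-\lambda}{z-\lambda'}\Big)^{1/4},
\]
with the principal root. Then $\det\cE=1$, $\cE(\beta)\cE(\beta')=\cE(\beta\beta')$ and $\cE(\pm\ii)=\pm\Lambda$. Let $\beta_j=\beta(z;\lambda_j^+,\lambda_j^-)$ and $\cE_j=\cE(\beta_j)$, so that $\cE_{j+}=\cE_{j-}\Lambda$ on $\cI_j$. With $h=\beta_l/\beta_r$, the scattering data are
\begin{equation}\label{ab}
\cE_r^{-1}\cE_l=\mat a{-b}ba,\qquad a=\frac{h+h^{-1}}2,\qquad b=\frac{h-h^{-1}}{2\ii},\qquad r=\frac ba .
\end{equation}
Since $|\arg h|\le\pi/4$, we have $\re a\ge2^{-1/2}$, and $\ln a$ denotes the principal logarithm. Moreover $a(\bar z)=\overline{a(z)}$, and $a=1+\cO(z^{-2})$, $b=\cO(z^{-1})$ at infinity. At real points outside $\overline{\cI_l\cup\cI_r}$ and on $\cI_l\cap\cI_r$ we have $h>0$, so there $a\ge1$, $r=-\bar r$ and $a^{-2}=1-|r|^2$.

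\section{The main theorems}

Throughout, $q$ is the solution given by inverse scattering, as in \cite{J,WY}. Appendix \ref{AppA} shows that it exists, and that it is the only bounded solution with a square integrable deviation from the two plane waves.

\begin{theorem}\label{T1}
The function $\Xi$ extends to a decreasing homeomorphism of $\mathbb R$. Hence the four speeds $\Xi(\lambda_j^\pm)$ divide the $\xi$-axis into five regions, in the order \eqref{cases}. In ${\rm S}_l$ and ${\rm S}_r$ the point $s=\Xi^{-1}(\xi)$ is the soft edge, determined by $\xi=v_2$ and $\xi=v_3$ respectively. A boundary speed $\Xi(\lambda)$ equals
\[
-2\lambda+\frac{A_j^2}{\lambda-\mu_j}\ \text{ next to }{\rm P}_j\ (j=l,r),\qquad -\lambda-\frac{\lambda_r^++\lambda_l^-}2\ \text{ next to }{\rm P}_m,\qquad -2\lambda\ \text{ next to }{\rm O}.
\]
The boundaries of ${\rm U}$ are $v_2$ and $v_3$ evaluated at $(\lambda_r^+,\lambda_r^-,\lambda_l^+,\lambda_l^-)$.
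\end{theorem}

All phase shifts come from one real density,
\begin{equation}\label{w}
w(\zeta)=-\frac1\pi\re\frac{\ln a_+(\zeta)}{\cR_+(\zeta)},\qquad \zeta<s .
\end{equation}
With integrals taken over $(-\infty,s)$, put
\[
\phi=2\int w\dif\zeta\quad(N=1),\qquad \varphi^{(1)}=\int w\dif\zeta,\quad \varphi^{(0)}=\int(\zeta+V)w\dif\zeta\quad(N=2).
\]
For $N=2$ put also $\tau=\ii K'/K$ and
\[
\Theta(u)=\sum_{k\in\mathbb Z}e^{2\pi\ii ku+\pi\ii k^2\tau},\qquad \cA(z)=\frac{\ii\kappa}{4K}\int_{\lambda_1}^z\frac{\dif\zeta}{\cR},\qquad \Omega=-\frac{\kappa}{2K}\big(x-Vt+\varphi^{(1)}\big).
\]
For $n=0$ put $\nu=-\frac1{2\pi}\ln(1-|r(s)|^2)=\frac1\pi\ln a(s)$.

\begin{theorem}\label{T2}
Let $s=\Xi^{-1}(x/t)$. In each of Cases A--F the following hold as $t\to\infty$, uniformly for $\xi$ in compact subsets of the region concerned.

{\rm(i)} In the plane wave regions ${\rm P}_j$, $j\in\{l,r\}$,
\[
q=q_j^{\rm p}(x,t)\,e^{-\ii\phi}+\cO(t^{-1/2}).
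\]

{\rm(ii)} In the rarefaction regions, with $\lambda=\lambda_l^-$ in ${\rm R}_l$ and $\lambda=\lambda_r^+$ in ${\rm R}_r$,
\[
q=\tfrac13|\xi+2\lambda|\,e^{-\ii t(2\lambda^2+2\lambda\xi-\xi^2)/3}e^{-\ii\phi}+\cO(t^{-1}).
\]

{\rm(iii)} In the middle plane wave region, $\phi$ does not depend on $\xi$, and for some $c>0$
\[
q=Ae^{-2\ii\mu x-\ii(A^2+2\mu^2)t}e^{-\ii\phi}+\cO(e^{-ct}),\qquad A=\tfrac12(\lambda_r^+-\lambda_l^-),\quad \mu=\tfrac12(\lambda_r^++\lambda_l^-).
\]

{\rm(iv)} We have $q=q_{\rm as}+\cO(t^{-1})$ in the dispersive shock regions and $q=q_{\rm as}+\cO(t^{-1/2})$ in the unmodulated elliptic wave region, where
\begin{equation}\label{qas}
q_{\rm as}=\frac{|J|}2\,\frac{\Theta(0)\,\Theta(2\cA(\infty)+\Omega)}{\Theta(\Omega)\,\Theta(2\cA(\infty))}\,e^{2\ii(tg_\infty+\varphi^{(1)}p_\infty-\varphi^{(0)})}.
\end{equation}
With $\rho_2=\frac14(\lambda_1-\lambda_2+\lambda_3-\lambda_4)^2$ and $\rho_3=\frac14(\lambda_1-\lambda_2-\lambda_3+\lambda_4)^2$,
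\begin{equation}\label{cn}
|q_{\rm as}|^2=\rho_2-(\rho_2-\rho_3)\cn^2\big(\kappa(x-Vt+\varphi^{(1)})-K,\,m\big).
\end{equation}

{\rm(v)} In the vacuum region,
\[
q=\sqrt{\nu/t}\,\exp\ii\Big(\frac{t\xi^2}2-\nu\ln(4t)+\frac\pi4+\arg\Gamma(\ii\nu)-\arg r(s)-2\chi_0\Big)+\cO(t^{-1}\ln t),
\]
where $\chi_0=\lim_{z\downarrow s}\big(\int_{-\infty}^s\frac{w(\zeta)}{\zeta-z}\dif\zeta+\nu\ln(z-s)\big)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.6 of \cite{WY}. For $\zeta<s$, the quantity $2\pi w\cR_+$ equals $\ln(1-|r|^2)$ off $\cI_l\cup\cI_r$, $-\ln(a_+a_-)$ on $\cI_r\setminus\cI_l$, $\ln(a_-/a_+)=\ln r_+$ on $\cI_l\setminus\cI_r$, and $0$ on $\cI_l\cap\cI_r$. So $\phi,\varphi^{(0)},\varphi^{(1)}$ are the phase integrals of \cite{WY}, when the real square roots there are given the sign of $\cR$. In the notation of that paper, $2\pi\Omega=t\gamma+\hat\gamma$, $\varphi^{(1)}p_\infty=\hat g_\infty$, $\kappa^2=\rho_1-\rho_3$, and $e^{-\ii\chi_0}$ is the limit of $(z-s)^{-\ii\nu}\delta(z)$ at $s$.

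We have corrected four misprints of the arXiv version. The period $\gamma$ must be multiplied by $t$, and $\tau$ has no factor $1/4$. The vacuum amplitude is $\sqrt\nu$, taken at $-\xi/2$. The fourth region of Case D is a rarefaction wave, as in the proof given there.
\end{remark}

\section{The proofs of the main theorems}

Let $L_1,L_2,L_3,L_4$ be the rays with endpoint $s$ and directions $\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$. Their union $L$ cuts the plane into an east, a north, a west and a south sector. Write $\varrho=|z-s|$. We first study $g$ on $L$. Then we transform the RHP, build the outer and local parametrices, and estimate the error.

\subsection{The $g$-function and the boundaries of the regions}

On a band, $\cR_+=-\cR_-$ has constant argument. Hence:
\begin{itemize}
\item[(Z)] if $F$ is a real polynomial and $F/\cR$ has integral zero around each band, then $F$ has a zero inside each band.
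\end{itemize}
This applies to $P=\cR p'$ and to $\cR g'$. So $P$ has one zero inside each band and no others, and $\Xi$ is well defined. If $\xi=\Xi(s)$, then
\begin{equation}\label{gprime}
g'=2(z-s)\,Q/\cR\quad(n\le1),\qquad g=(z-s)\cR\quad(n=2),
\end{equation}
where $Q=\prod_{k=1}^N(z-\eta_k)$ and $\eta_k\in(\lambda_{2k},\lambda_{2k-1})$.

\begin{proof}[Proof of Theorem \ref{T1}]
For $n=2$ we have $\Xi'=-1$. For $n\le1$, differentiate \eqref{gprime} in $s$, keeping $\xi=\Xi(s)$ and $J=J(s)$:
\[
\cR\,\partial_sg'=2(z-s)\,\partial_sQ-(2-n)Q .
\]
Since $\partial_sg'\to\Xi'$ at infinity, the polynomial $\cR\,\partial_sg'-\Xi'P$ has degree less than $N$. By (Z) it is zero. At $z=s$ this gives $\Xi'=-(2-n)Q(s)/P(s)$. This is negative, because $P$ and $Q$ are monic with one zero inside each band, and $s$ is inside none.

Now let $s$ cross one of the points $\lambda_j^\pm$. If $N$ does not change, $\Xi$ is continuous by \eqref{v}; note that $\Xi=V-s$ whenever $N=1$ and $s\in J$. If $N$ changes, there are three possibilities.
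\begin{itemize}
\item The only band shrinks to the point $s$. Then $V-s\to-2s$.
\item The gap between two bands closes. Then $(\lambda_2-\lambda_3)K\to0$ and $E\to1$, so $v_2,v_3\to-s-\frac12(\lambda_1+\lambda_4)$.
\item One of two bands shrinks to $s$, the other being $[\lambda',\lambda]$. Then $E/K=1-m^2/2+\cO(m^4)$, and \eqref{v23} gives the limit $-s-\frac{\lambda+\lambda'}2-\frac{2(s-\lambda)(s-\lambda')}{2s-\lambda-\lambda'}$.
\end{itemize}
Each limit agrees with the formula for $\Xi$ on the other side. Finally $\Xi(s)\sim-2s$ as $s\to\pm\infty$, and the listed speeds are read off from the definition of $\Xi$.
\end{proof}

For the rest of this section $\xi=\Xi(s)$.

\begin{lemma}\label{sign}
Apart from the point $s$, $\im g>0$ on $L_1\cup L_3$ and $\im g<0$ on $L_2\cup L_4$.
\end{lemma}

\begin{proof}
Put $H=Q/\cR$, where for $n=2$ we take $Q=z-s$ and $\eta_1=s$. For nonreal $z$,
\[
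2\arg H=\sum_{k=1}^N\Big(\arg\frac{z-\eta_k}{z-\lambda_{2k}}+\arg\frac{z-\eta_k}{z-\lambda_{2k-1}}\Big).
\]
Up to sign, the terms are the angles subtended at $z$ by non-overlapping segments of the real line. These angles add up to less than $\pi$, so $\re H>0$. On $L$ we have $(z-s)^2=\pm\ii\varrho^2$, with the upper sign on $L_1\cup L_3$. If $n\le1$, then $g(s)$ is real and $\frac{\dif}{\dif\varrho}\im g=\pm2\varrho\re H$. If $n=2$, then $\im g=\pm\varrho^2\re(1/H)$.
\end{proof}

\subsection{The transformation to the cross}

Let $u_1,u_2$ be the second column of $\cE_r$ and the first column of $\cE_l$, taken in $\mathbb C^+$. Let $u_3,u_4$ be the second column of $\cE_l$ and the first column of $\cE_r$, taken in $\mathbb C^-$. Define
\begin{equation}\label{W}
W=\begin{cases}
[u_2/a,\ u_1]=\cE_r\mat10r1=\cE_l\mat{a^{-1}}b0a&\text{in }\mathbb C^+,\\[3ex]
[u_4,\ u_3/a]=\cE_r\mat1{-r}01=\cE_l\mat a0{-b}{a^{-1}}&\text{in }\mathbb C^-,
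\end{cases}
\end{equation}
where the equalities follow from \eqref{ab}. The inverse scattering problem takes the following form (Appendix \ref{AppA}).

\begin{rhp}\label{RHP}
Find an entire $2\times2$ matrix $\Phi(z)$ such that $M=\Phi We^{\ii t\theta\sigma_3}=I+\cO(z^{-1})$ as $z\to\infty$. Then $q(x,t)=2\ii\lim_{z\to\ii\infty}zM_{12}$.
\end{rhp}

The only scalar function we need is
\begin{equation}\label{chi}
\chi(z)=\varphi^{(1)}p(z)-\frac{\cR(z)}{2\pi}\int_{L_2\cup L_3}\frac{\ln a(\zeta)}{\cR(\zeta)}\frac{\dif\zeta}{\zeta-z},
\end{equation}
where $\varphi^{(1)}:=0$ if $N\le1$. Put $G=tg+\chi$.

\begin{lemma}\label{scalar}
{\rm(a)} On $L_2\cup L_3$, $e^{\ii\chi_+}=ae^{\ii\chi_-}$. The sum $G_++G_-$ equals $0$ on $(\lambda_2,\lambda_1)$ and $2\pi\Omega$ on $(\lambda_4,\lambda_3)$.

{\rm(b)} At infinity $\chi=\chi_\infty+\cO(z^{-1})$, where $\chi_\infty=0$, $-\phi/2$, $\varphi^{(1)}p_\infty-\varphi^{(0)}$ for $N=0,1,2$.

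{\rm(c)} The functions $e^{\pm\ii\chi}$ are bounded. If $n=0$, then $\chi=-\nu\ln(z-s)+\chi_0+\cO(\varrho\ln\varrho)$ as $z\to s$ outside the west sector, with $\chi_0$ real.
\end{lemma}

\begin{proof}
(a) The first claim is the Plemelj formula. On $J$ we have $G_++G_-=(x-Vt+\varphi^{(1)})(p_++p_-)$. Here $p_++p_-$ is zero on $(\lambda_2,\lambda_1)$ and is a constant $C$ on $(\lambda_4,\lambda_3)$, where $\cR_+=-\ii|\cR|$. Integrating $p/\cR$ over a large circle and using \eqref{periods} gives $2\pi\ii=-2\ii CK/\kappa$. So $C=-\pi\kappa/K$.

(b) The function $(\ln a)/\cR$ is $\cO(\zeta^{-N-2})$ at infinity, and its singularities are integrable. Folding $L_2$ and $L_3$ onto the real axis gives
\begin{equation}\label{fold}
\chi(z)=\varphi^{(1)}p(z)+\cR(z)\int_{-\infty}^s\frac{w(\zeta)}{\zeta-z}\dif\zeta
\end{equation}
outside the west sector. Inside it, the residue $\pm\ii\ln a(z)$ must be added for $z\in\mathbb C^\pm$. Now use
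\[
\frac1{\zeta-z}=-\sum_{k<N}\frac{\zeta^k}{z^{k+1}}+\frac{\zeta^N}{z^N(\zeta-z)},\qquad \cR=z^N\big(1+Vz^{-1}+\cO(z^{-2})\big).
\]
The remainder contributes $\cO(z^{-1})$ uniformly, because for large $z$ at least one of the contours in \eqref{chi} and \eqref{fold} is at distance $\ge c|z|$ from $z$.

(c) Only the point $s$ needs attention, and we use \eqref{fold}. Just to the left of $s$, the density $w$ vanishes if $n=2$. If $n=1$, it is $(s-\zeta)^{-1/2}$ times an analytic function, so the integral is $\cO(\varrho^{-1/2})$ while $\cR=\cO(\varrho^{1/2})$. If $n=0$, it is real analytic at $s$ with $\cR(s)w(s)=-\nu$, which gives the expansion. In all cases $\im\chi$ is bounded.
\end{proof}

Let $X=\cE_r$ in the east sector, $X=\cE_l$ in the west sector, and $X=W$ in the north and south. By \eqref{J}, the only jump of $X$ on the real axis is $\Lambda$ on $J$. With $G_\infty=tg_\infty+\chi_\infty$, the transformation is
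\begin{equation}\label{T}
T=e^{-\ii G_\infty\sigma_3}\,\Phi\,X\,e^{\ii G\sigma_3}.
\end{equation}
This matrix is analytic off $J\cup L$ and has at most fourth-root singularities at the endpoints of $J$. By \eqref{W} and Lemma \ref{scalar}(a), its jump $T_-^{-1}T_+$ is $\Lambda e^{\ii(G_++G_-)\sigma_3}$ on $J$. On $L_1,L_2,L_3,L_4$ the jump is, in this order,
\begin{equation}\label{jumps}
\mat10{re^{2\ii G}}1,\qquad \mat1{abe^{-2\ii G}}01,\qquad \mat10{abe^{2\ii G}}1,\qquad \mat1{re^{-2\ii G}}01,
\end{equation}
with $G$ taken from outside the west sector. For large $z$, $\im\theta\ge0$ in the upper east and lower west half-sectors, and $\im\theta\le0$ in the other two. So \eqref{W} gives $e^{-\ii t\theta\sigma_3}W^{-1}Xe^{\ii t\theta\sigma_3}=I+\cO(z^{-1})$. Therefore
\begin{equation}\label{rec}
T=I+\cO(z^{-1}),\qquad q=2\ii e^{2\ii G_\infty}\lim_{z\to\ii\infty}zT_{12}.
\end{equation}

Fix a small disc $\cU$ centred at $s$, whose closure contains none of the points $\lambda_j^\pm$. By Lemma \ref{sign} and $g=(z-s)^2+\cO(z)$, we have $|\im g|\ge c\varrho^2$ on $L\setminus\cU$. The jumps \eqref{jumps} there are thus $I+\cO(e^{-ct\varrho^2})$.

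\subsection{The outer parametrix}\label{outer}

We seek $Y$ analytic off $J$, with $Y(\infty)=I$, the same jump on $J$ as $T$, and at most fourth-root singularities. By Liouville's theorem, such a $Y$ has determinant one and is unique. Put $\alpha=\prod_{k=1}^N\beta(z;\lambda_{2k-1},\lambda_{2k})$. For $N\le1$ the solution is $Y=\cE(\alpha)$. For $N=2$ we claim that it is
\begin{equation}\label{Y}
Y_{jk}=\cE(\alpha)_{jk}\,F\big((-1)^k\cA(z)-(-1)^j\cA(\infty)\big),\qquad F(u)=\frac{\Theta(0)\,\Theta(u+\Omega)}{\Theta(\Omega)\,\Theta(u)} .
\end{equation}

By \eqref{periods} and the Schwarz-Christoffel formula, $\cA$ maps the complement of $[\lambda_4,\lambda_1]$ in the sphere conformally onto the rectangle $|\re u|<\frac12$, $0<\im u<\frac12\im\tau$, and $\cA(\infty)$ is imaginary. The sum $\cA_++\cA_-$ is $0$ on $(\lambda_2,\lambda_1)$ and $\tau$ on $(\lambda_4,\lambda_3)$, and $\cA_+-\cA_-=-1$ in the gap. Since $F(u+1)=F(u)$, $F(u\pm\tau)=e^{\mp2\pi\ii\Omega}F(u)$ and $F(0)=1$, the jumps and the normalization are correct.

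The zeros of $\Theta$ are simple and lie at $\frac{1+\tau}2$ modulo $1,\tau$. So the only possible pole in \eqref{Y} is a simple one in the off-diagonal entries, at the point of the gap where $\cA\equiv\frac{1+\tau}2-\cA(\infty)$. As a function of $\cA$, $\alpha^2=\cR/((z-\lambda_2)(z-\lambda_4))$ is elliptic of order two, with poles at $\frac12$ and $\frac\tau2$. It equals $1$ at $\cA(\infty)$, and hence, by Abel's theorem, at that point too. The factor $\alpha-\alpha^{-1}$ therefore cancels the pole, and the claim follows.

As $\Omega$ is real, $Y$ and $Y^{-1}$ are bounded uniformly in $t$ away from the endpoints of $J$. From $\alpha=1-|J|/(4z)+\cO(z^{-2})$ we get
\begin{equation}\label{Y1}
2\ii\lim_{z\to\infty}zY_{12}=\tfrac12|J|\quad(N\le1),\qquad 2\ii\lim_{z\to\infty}zY_{12}=\tfrac12|J|\,F(2\cA(\infty))\quad(N=2).
\end{equation}

\subsection{The local parametrix for $s\in J$}

\begin{lemma}\label{local}
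Let $\varepsilon=t^{-1}$ if $n=1$ and $\varepsilon=e^{-ct}$ if $n=2$. There is a matrix $\Ml$ such that $T(\Ml)^{-1}$ is analytic in $\cU$ and $\Ml Y^{-1}=I+\cO(\varepsilon)$ on $\partial\cU$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Put $\tilde g=g-g(s)$, so that $\tilde g_++\tilde g_-=0$ on $J\cap\cU$. Suppose that $B$ is analytic on $\overline\cU$, that $\det B$ is zero-free and independent of $t$, and that
\begin{equation}\label{B}
BXe^{\ii t\tilde g\sigma_3}=Z+\cO(\varepsilon)
\end{equation}
on each compact subset of $\overline\cU\setminus\{s\}$, boundary values included. Here $c$ may depend on the subset, and $Z$ is independent of $t$ and is $\cO(\varrho^{-1/4})$. Then $Z$ is analytic off $J\cup L$, and $\det Z=\det B$.

The jump of the left side of \eqref{B} is $\Lambda$ on $J$. By \eqref{W} and Lemma \ref{sign}, it tends to $I$ on $L_1\cup L_4$ and to $a^{-\sigma_3}$ on $L_2\cup L_3$ as $t\to\infty$. These are therefore the jumps of $Z$. Put $\Delta=e^{\ii(tg(s)+\chi)\sigma_3}$. By Lemma \ref{scalar}, $\Delta^{\pm1}$ are bounded and $Z\Delta$ has the same jumps as $Y$. So $Y(Z\Delta)^{-1}$ has no jumps and is $\cO(\varrho^{-1/2})$. Hence it is analytic and invertible in $\cU$, and
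\[
\Ml=Y(Z\Delta)^{-1}BXe^{\ii G\sigma_3}
\]
has the first required property by \eqref{T} and the second by \eqref{B}. It remains to find $B$.

\emph{Step 2: the columns of $X$.} Continue each $u_j$ analytically from its half-disc to $\overline\cU$. The jump $\Lambda$ shows that $u_3=u_2$ if $s\in\cI_l$ and $u_4=-u_1$ if $s\in\cI_r$. There remain $4-n$ vectors. They are pairwise independent on $\overline\cU$, because each determinant is, up to sign, $1$ or a branch of $a$.

In the north and south, $X$ is given by \eqref{W}. In the east $X=[u_4,u_1]$ if $s\notin\cI_r$, and in the west $X=[u_2,u_3]$ if $s\notin\cI_l$. In a sector that $J$ bisects near $s$, \eqref{ab} gives instead
\begin{equation}\label{cols}
\begin{array}{lll}
&\text{above }J&\text{below }J\\
\text{east:}&[(u_2-bu_1)/a,\ u_1],&[u_4,\ (u_3+bu_4)/a],\\
\text{west:}&[u_2,\ (u_1-bu_2)/a],&[(u_4+bu_3)/a,\ u_3].
\end{array}
\end{equation}
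Leave the terms containing $b$ aside for the moment. Then $u_2,u_4$ occur only in first columns and $u_1,u_3$ only in second columns. The set on which $u_j$ occurs is a sector $S_j$, whose interior contains $L_j$ and misses $J$.

\emph{Step 3: $n=2$.} Define $B$ by $B[u_2,u_1]=e^{-\ii tg_+\sigma_3}$, where $g_+$ is $g$ continued from above, so that $g_+=-g$ in the lower half-disc. The terms without $b$ then contribute to \eqref{B} a bounded matrix $Z$ independent of $t$. Since $g=\pm\ii|\cR(s)|(z-s)(1+\cO(\varrho))$ in $\mathbb C^\pm$, the terms with $b$ contribute $\cO(e^{-ct\varrho})$.

\emph{Step 4: $n=1$.} By \eqref{gprime}, $-\tilde g^2$ is analytic on $\overline\cU$, has a triple zero at $s$, and is positive on the rest of $J\cap\cU$. So $\frac49f^3=-\tilde g^2$ has three solutions $f$, conformal on $\overline\cU$ and differing by cube roots of unity. At $s$ they are positive in the direction of the band and in the two directions at angle $2\pi/3$ to it. Let $f_j$ be the solution whose direction $\vartheta_j$ is nearest to that of $L_j$:
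\[
(\vartheta_1,\dots,\vartheta_4)=\big(\tfrac\pi3,\pi,\pi,-\tfrac\pi3\big)\ \text{ if }s\in\cI_l,\qquad (\vartheta_1,\dots,\vartheta_4)=\big(0,\tfrac{2\pi}3,-\tfrac{2\pi}3,0\big)\ \text{ if }s\in\cI_r .
\]
Put
\[
y_j=t^{1/6}\begin{pmatrix}1\\t^{-1}\partial_z\end{pmatrix}{\rm Ai}(t^{2/3}f_j).
\]
Two of the $y_j$ coincide, for the same pair of indices as the $u_j$. By Appendix \ref{airy}, the three distinct $y_j$ satisfy a linear relation with nonzero constant coefficients, and their pairwise determinants are zero-free and independent of $t$. The three remaining $u_j$ satisfy a linear relation with zero-free analytic coefficients. Let $c_j$ be the coefficient of $y_j$ divided by that of $u_j$. Define $B$ by two of the equations
\[
Bu_j=c_jy_j .
\]
The third equation then follows, and $\det B$ is zero-free and independent of $t$.

Every direction in $S_j$ is within $3\pi/4$ of $\vartheta_j$. So for small $\cU$, \eqref{Ai} gives on $S_j$, away from $s$,
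\[
y_j=\frac1{2\sqrt\pi}\Big[\begin{pmatrix}f_j^{-1/4}\\-f_j'f_j^{1/4}\end{pmatrix}+\cO(t^{-1})\Big]e^{-\frac23tf_j^{3/2}} .
\]
The exponential equals $e^{\pm\ii t\tilde g}$, with one sign throughout $S_j$. It decays on $L_j$, which is within $\pi/4$ of $\vartheta_j$. By Lemma \ref{sign} the sign is $+$ for $j=1,3$ and $-$ for $j=2,4$, so the exponential cancels in \eqref{B}. A term $bu_j$ in \eqref{cols} stands in the opposite column, so its exponential is squared instead. It occurs only within $\pi/4$ of $\vartheta_j$, and is therefore exponentially small. This proves \eqref{B}.
\end{proof}

\subsection{The local parametrix for $s\notin J$}

Here $n=0$, the matrix $Y$ is analytic in $\cU$, and $g''(s)=2Q(s)/\cR(s)>0$. We freeze the coefficients at $s$ in the usual way \cite{DZ,Le}. With the model of Appendix \ref{pc} for $r_0=r(s)$, put
\[
k=\sqrt{2tg''(s)}\,(z-s),\qquad \psi=tg(s)+\chi_0+\tfrac\nu2\ln(2tg''(s)),\qquad \Ml=Ye^{-\ii\psi\sigma_3}\Mp(k)e^{\ii\psi\sigma_3}.
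\]
The number $\psi$ is real, and Lemma \ref{scalar}(c) gives
\[
2G=\tfrac12k^2-2\nu\ln k+2\psi+\cO(t\varrho^3+\varrho|\ln\varrho|)
\]
outside the west sector. Also $r_0=-\bar r_0$ and $(ab)(s)=r_0/(1-|r_0|^2)$. Comparing \eqref{jumps} with \eqref{PCj}, we see that for small $\cU$ the jumps of $T$ and $\Ml$ on $L\cap\cU$ differ by
\begin{equation}\label{diff}
\cO\big((t\varrho^3+\varrho|\ln\varrho|)\,e^{-ct\varrho^2}\big).
\end{equation}
This is $\cO(t^{-1/2}\ln t)$ in $L^\infty$ and $\cO(t^{-1}\ln t)$ in $L^1$.

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Me=TY^{-1}$ outside $\cU$ and $\Me=T(\Ml)^{-1}$ inside. It has no jump on $J$. Its singularities at the endpoints of $J$ are at most of square-root type, so they are removable. Its jump $\Ve$ is $I+\cO(e^{-ct\varrho^2})$ on $L\setminus\cU$, and is $\Ml Y^{-1}$ on $\partial\cU$, oriented clockwise. By \eqref{rec},
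\begin{equation}\label{final}
q=2\ii e^{2\ii G_\infty}\Big(\lim_{z\to\infty}zY_{12}+(\Me_1)_{12}\Big),\qquad \Me_1=\lim_{z\to\ii\infty}z(\Me-I).
\end{equation}

If $n\ge1$ there are no other jumps, and Lemma \ref{local} with \eqref{small} gives $\Me_1=\cO(\varepsilon)$.

If $n=0$, then $\Ve-I$ is bounded by \eqref{diff} on $L\cap\cU$ and is $\cO(t^{-1/2})$ on $\partial\cU$. So $\|\Ve-I\|_{L^2}^2=\cO(t^{-1})$. By \eqref{small}, \eqref{PCa} and the residue theorem,
\begin{equation}\label{E1}
\Me_1=\frac{\ii}{\sqrt{2tg''(s)}}\,Y(s)\mat0{-\Upsilon e^{-2\ii\psi}}{\overline\Upsilon e^{2\ii\psi}}0Y(s)^{-1}+\cO(t^{-1}\ln t).
\end{equation}

Thus the error is $\cO(t^{-1/2})$, $\cO(t^{-1})$, $\cO(e^{-ct})$ for $n=0,1,2$. The bounds are uniform on compact subsets of a region. Indeed, the radius of $\cU$ can be kept fixed there, the contours $L\cup\partial\cU$ are translates of one another, and all the $t$-independent ingredients depend continuously on $s$.

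It remains to read off the leading terms from \eqref{final}, \eqref{Y1} and Lemma \ref{scalar}(b). If $N=1$, write $J=[\mu-A,\mu+A]$. Then \eqref{g} gives $g_\infty=-\mu\xi-\mu^2-A^2/2$, and the leading term is
\[
Ae^{-2\ii\mu x-\ii(A^2+2\mu^2)t}e^{-\ii\phi}.
\]
This proves (i) and (iii); in (iii), $\phi$ is constant because $w=0$ on $\cI_l\cap\cI_r$. In (ii), the equation $\xi=V-s$ gives $\mu=(\lambda-\xi)/3$ and $A=|\xi+2\lambda|/3$, and the stated formula follows. If $N=2$ we obtain \eqref{qas}, and \eqref{cn} is proved in Appendix \ref{AppC}. If $N=0$, then $Y=I$, $g=\theta$, $G_\infty=0$ and $s=-\xi/2$. So \eqref{E1} gives $q=t^{-1/2}\Upsilon e^{-2\ii\psi}+\cO(t^{-1}\ln t)$, which is (v).
\end{proof}

\section{Conclusions}

The thirty regions of the Riemann problem \eqref{NLS}--\eqref{data} are described by one point $s$ moving along the spectral line. The number of bands of $J(s)$ determines the leading term, and the number of background intervals containing $s$ determines the error. The six cases enter only as the order in which $s$ meets the four Riemann invariants. As in \cite{WY}, the transition zones between regions are not covered.

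\appendix

\section{The Riemann-Hilbert problem and the solution}\label{AppA}

On the real line $u_4=\sigma_1\bar u_1$ and $u_3=\sigma_1\bar u_2$. Also $u_3=u_2$ on $\cI_l$ and $u_4=-u_1$ on $\cI_r$. Cramer's rule therefore gives
\begin{equation}\label{V0}
W_-^{-1}W_+=\mat{|a_+|^{-2}\,\mathbf 1_{\mathbb R\setminus\cI_l}}{-\overline{\hat r}}{\hat r}{\mathbf 1_{\mathbb R\setminus\cI_r}},\qquad \hat r=r_+\ \text{ off }\cI_r,\quad \hat r=1\ \text{ on }\cI_r .
\end{equation}
After conjugation by $e^{-\ii t\theta\sigma_3}$, this is the jump matrix of the basic RHP in \cite{J,WY}. A matrix $M$ has this jump and at most fourth-root singularities exactly when $Me^{-\ii t\theta\sigma_3}W^{-1}$ is entire. So that problem is RHP \ref{RHP}. The next result plays no part in the asymptotic analysis; it only identifies the solution. Let $q^{\rm p}$ equal $q_l^{\rm p}$ for $x<0$ and $q_r^{\rm p}$ for $x\ge0$.

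\begin{proposition}
For $x\in\mathbb R$ and $t>0$, RHP \ref{RHP} has a unique solution. The function $q$ is smooth, solves \eqref{NLS}, and for each $t_0>0$ satisfies
\begin{equation}\label{bound}
|q-q^{\rm p}|\le\frac{C\sqrt t}{\sqrt t+|x|},\qquad 0<t\le t_0 .
\end{equation}
It is the only distributional solution of \eqref{NLS}--\eqref{data} with $q-q^{\rm p}\in L^\infty((0,t_0);L^2\cap L^\infty)$ for all $t_0$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is entire and $M=\Phi We^{\ii t\theta\sigma_3}=\cO(z^{-1})$. Cauchy's theorem for $M(z)M(\bar z)^\dagger$ gives $\int_{\mathbb R}M_+M_-^\dagger\dif z=0$. The Hermitian part of \eqref{V0} is nonnegative, and positive definite off the two intervals. So $M_-=0$ there, and $\Phi\equiv0$. This proves uniqueness for the RHP.

For existence, take the cross at $s=0$ and put $\chi^0(z)=-\frac1{2\pi}\int_{L_2\cup L_3}\frac{\ln a}{\zeta-z}\dif\zeta$. Let $\hat M=\Phi$ in a large disc containing both intervals, and $\hat M=\Phi Xe^{\ii(t\theta+\chi^0)\sigma_3}$ outside it. This turns RHP \ref{RHP} into an equivalent normalized problem on a circle and four rays. Its jumps have determinant one, are analytic on each arc, are cyclically consistent at the junctions, and tend to $I$ at a Gaussian rate. The singular integral operator of such a problem is Fredholm of index zero \cite{Zh}. By the first paragraph it is injective, hence invertible. It depends smoothly on $(x,t)$, so $\hat M$ is smooth and has a differentiable expansion in powers of $z^{-1}$.

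We can now use the dressing method \cite{ZS2}. The entire matrices $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are the polynomial parts of $-\ii z\hat M\sigma_3\hat M^{-1}$ and $-\ii z^2\hat M\sigma_3\hat M^{-1}$. Uniqueness gives $\Phi(z)=\sigma_1\overline{\Phi(\bar z)}\sigma_1$. Hence
\[
\Phi_x\Phi^{-1}=-\ii z\sigma_3+\mathsf Q,\qquad \Phi_t\Phi^{-1}=-\ii z^2\sigma_3+z\mathsf Q-\tfrac\ii2(\mathsf Q^2+\mathsf Q_x)\sigma_3,\qquad \mathsf Q=\mat0q{\bar q}0,
\]
and the compatibility condition is \eqref{NLS}.

To prove \eqref{bound} for $\pm x\ge0$, take $s=-\xi/2\mp t^{-1/2}$. The points with $t\le t_0$ and $|s|$ bounded form a compact subset of $\{t>0\}$, so we may assume that $|s|$ is large. Then $J=\overline{\cI_j}$, with $j=r$ for the upper sign and $j=l$ for the lower. Define $T$ by \eqref{T} with $\chi$ replaced by $0$; formula \eqref{rec} still holds. On $L$ we have $|z|\ge c(|s|+\varrho)$, so $t(g-\theta-g_\infty)=\cO(1)$. Moreover $t\theta(z)=t\theta(s)+t(z-s)^2+\cO(\sqrt t\varrho)$. Hence $T\cE_j^{-1}$ jumps only on $L$, by $I+\cO(|z|^{-2}+|s|^{-1}e^{-t\varrho^2})$. Now \eqref{small} gives $q=q_j^{\rm p}+\cO(1/(|s|\sqrt t))$, which is \eqref{bound}. In particular $q$ attains the data \eqref{data}.

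Finally, the difference $u$ of two solutions in the stated class has zero initial data and satisfies $|\ii u_t+\frac12u_{xx}|\le C|u|$. Duhamel's formula in $L^2$ and Gronwall's inequality give $u=0$.
\end{proof}

\section{The classical models and the small-norm estimate}\label{AppB}

\subsection{The parabolic cylinder model}\label{pc}
See \cite{It,DZ} and \cite[Appendix B]{Le}. Let $|r_0|<1$ and $\nu=-\frac1{2\pi}\ln(1-|r_0|^2)$, and write $\mathsf e=k^{-2\ii\nu}e^{\ii k^2/2}$. There is a bounded matrix $\Mp(k)$ of determinant one, analytic off the cross centred at $0$, whose jumps on $L_1,\dots,L_4$ are
\begin{equation}\label{PCj}
\mat10{r_0\mathsf e}1,\qquad \mat1{\frac{-\bar r_0}{1-|r_0|^2}\mathsf e^{-1}}01,\qquad \mat10{\frac{r_0}{1-|r_0|^2}\mathsf e}1,\qquad \mat1{-\bar r_0\mathsf e^{-1}}01 .
\end{equation}
As $k\to\infty$,
\begin{equation}\label{PCa}
\Mp=I+\frac\ii k\mat0{-\Upsilon}{\overline\Upsilon}0+\cO(k^{-2}),\qquad \Upsilon=\sqrt\nu\,e^{\ii(\pi/4+\arg\Gamma(\ii\nu)-\arg r_0)},
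\end{equation}
with $\Upsilon=0$ if $r_0=0$. The bounds are uniform for $r_0$ in compact subsets of the unit disc.

\subsection{The Airy function}\label{airy}
See \cite[Sections 9.2 and 9.7]{NIST}. We have $\sum_{\omega^3=1}\omega\,{\rm Ai}(\omega k)=0$, and any two of the functions ${\rm Ai}(\omega k)$ have a nonzero constant Wronskian. As $k\to\infty$ in a closed subsector of $|\arg k|<\pi$,
\begin{equation}\label{Ai}
{\rm Ai}(k)=\frac{e^{-\frac23k^{3/2}}}{2\sqrt\pi\,k^{1/4}}\big(1+\cO(k^{-3/2})\big),\qquad {\rm Ai}'(k)=-\frac{k^{1/4}e^{-\frac23k^{3/2}}}{2\sqrt\pi}\big(1+\cO(k^{-3/2})\big).
\end{equation}

\subsection{The small-norm estimate}
See \cite{DZ} and \cite[Appendix A]{Le}. Let $\Sigma$ be $L$ or $L\cup\partial\cU$, and let $\Ve-I\in L^1\cap L^\infty(\Sigma)$ be small enough in $L^\infty$. Then the RHP with jump $\Ve$ and value $I$ at infinity has a unique solution $\Me$, given by a Neumann series, and
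\begin{equation}\label{small}
\lim_{z\to\ii\infty}z(\Me-I)=-\frac1{2\pi\ii}\int_\Sigma(\Ve-I)\dif\zeta+\cO\big(\|\Ve-I\|_{L^2}^2\big).
\end{equation}
The constants do not change when $\Sigma$ is translated.

\section{Elliptic integrals and the Jacobi form of the density}\label{AppC}

Let $N=2$. The standard reduction formulas \cite{BF} give
\begin{equation}\label{periods}
\int_{\lambda_2}^{\lambda_1}\frac{\dif z}{|\cR|}=\int_{\lambda_4}^{\lambda_3}\frac{\dif z}{|\cR|}=\frac{2K}\kappa,\qquad \int_{\lambda_3}^{\lambda_2}\frac{\dif z}{|\cR|}=\frac{2K'}\kappa .
\end{equation}
On $[\lambda_2,\lambda_1]$ the substitution is $\sn^2u=\frac{(\lambda_1-\lambda_3)(z-\lambda_2)}{(\lambda_1-\lambda_2)(z-\lambda_3)}$, with $0\le u\le K$ and $\dif z/|\cR|=2\dif u/\kappa$. Then $\dn^2u=\frac{(\lambda_2-\lambda_3)(z-\lambda_4)}{(\lambda_2-\lambda_4)(z-\lambda_3)}$, and differentiation shows that
\[
\frac P\cR=\Big(\frac{\cR}{z-\lambda_3}\Big)'+\frac{\kappa^2}{2\cR}\Big(\dn^2u-\frac EK\Big).
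\]
Since $\int_0^K\dn^2u\dif u=E$, the integral of $P/\cR$ around this band vanishes. As $P/\cR=1+\cO(z^{-2})$, so does the integral around the other band. Thus $p$ is single-valued off $J$.

We now prove \eqref{cn}. Since $\Omega$ is real and $\cA(\infty)$ is imaginary,
\[
|q_{\rm as}|^2=\frac{|J|^2}4\,\frac{\Theta(0)^2\,\Theta(\Omega+2\cA(\infty))\,\Theta(\Omega-2\cA(\infty))}{\Theta(2\cA(\infty))^2\,\Theta(\Omega)^2}.
\]
The right side is an elliptic function of $\Omega$ with periods $1,\tau$. Its only pole is at $\frac{1+\tau}2$ and is at most double. It therefore equals $C_1+C_2\cn^2(2K\Omega+K)$. Setting $\Omega=0$ gives $C_1=|J|^2/4=\rho_2$. For $\Omega=\frac12$, the jump of $Y$ on $(\lambda_4,\lambda_3)$ is $-\Lambda$. Uniqueness in Section \ref{outer} then gives $Y=\cE\big(\beta(z;\lambda_1,\lambda_2)/\beta(z;\lambda_3,\lambda_4)\big)$. So $C_1+C_2=|2\lim zY_{12}|^2=\rho_3$, which proves \eqref{cn}.

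\end{document}
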